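\documentclass[11pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\def\Pr{{\mathrm{Pr}}}
\def\E{{\mathrm E}}
\def\C{{\mathrm C}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[1]

\begin{document}
\title{Gaussian Channels with Feedback under an Expected Power Constraint: The Optimal Code Size up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to a constant factor, the largest size of a block code for a Gaussian channel with noiseless feedback under an expected power constraint. For the additive white Gaussian noise (AWGN) channel with a fixed error probability, the known bounds on the logarithm of this size differ by order $\sqrt{n\log n}$, where $n$ is the blocklength. We reduce the gap to $O(1)$. The second-order term is an explicit negative multiple of $\log^* n$, the number of times the logarithm must be applied to $n$ before the result is at most one. The expansion follows from one formula that is uniform in the error probability, from constants down to reciprocals of exponential towers whose height is linear in $n$. The formula holds for every stable finite-dimensional linear Gaussian channel, and for stationary noise with a positive rational spectrum. As an auxiliary contribution, we determine all achievable pairs of code sizes for the Gaussian multiple-access channel with feedback to the same accuracy.
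\end{abstract}

\begin{IEEEkeywords}
AWGN channel, Feedback, Expected power constraint, Second-order asymptotics, Colored noise, Multiple-access channel
\end{IEEEkeywords}

\section{Introduction}
The AWGN channel maps an input $X_k$ to $Y_k=X_k+Z_k$, where $Z_1,Z_2,\ldots$ are independent standard Gaussian random variables. With power $P$, its capacity is
\[
\C_0(P)\triangleq\tfrac12\log(1+P)\qquad\text{nats per channel use},
\]
whether or not the encoder sees the past outputs. The finer effects of such {\em feedback} depend on how the power is constrained. Under the {\em peak} constraint, $\sum_{k=1}^nX_k^2\le nP$ must hold with probability one. Fong and Tan \cite{FT14} showed that feedback then changes none of the terms of order $n$, $\sqrt n$ and $\log n$ in the logarithm of the optimal code size. They left open the expansion under the {\em expected} constraint $\E[\sum_{k=1}^nX_k^2]\le nP$. This is the constraint in the classical theory of Gaussian feedback coding \cite{SK66,CP89,Ozarow}.

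Let $M^*_{\rm fb}(n,\varepsilon,P)$ be the largest number of messages that can be sent in $n$ channel uses with feedback, expected power $P$ and average error probability at most $\varepsilon$. Put $P_\varepsilon\triangleq P/(1-\varepsilon)$. Truong, Fong and Tan \cite{TFT17} proved that, for fixed $\varepsilon\in(0,1)$ and every fixed $j$,
\begin{equation}
-O(\log_{(j)}n)\le \log M^*_{\rm fb}(n,\varepsilon,P)-n\C_0(P_\varepsilon)\le O(\sqrt{n\log n}),\label{known}
\end{equation}
where $\log_{(j)}$ is the $j$-fold nested logarithm. To our knowledge these are the best bounds available. They determine neither the order nor the sign of the second-order term.

\subsection{Main Contributions}
We prove that for the AWGN channel
\begin{equation}
\log M^*_{\rm fb}(n,\varepsilon,P)=n\C_0(P_\varepsilon)-\left(\C_0(P_\varepsilon)-\frac{P_\varepsilon}{2(1+P_\varepsilon)}\right)\log^*n+O(1).\label{awgn}
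\end{equation}
The term $\log^*n$ arises as follows. A code saves energy by giving up at the start with probability close to $\varepsilon$. An error that occurs after a full transmission wastes energy of order $n$, so such errors must have probability about $1/n$. Each round trip can raise the reciprocal of the error probability by only one exponential. The last $\log^*n$ round trips therefore carry almost no new information.

Equation \eqref{awgn} is a case of a more general result. For a linear Gaussian channel with feedback capacity $\C(\cdot)$ and round-trip time $D$, we show that
\begin{equation}
\log M^*_{\rm fb}(n,\varepsilon,P)=N\,\C\!\left(\frac{nP}{(1-\varepsilon)N}\right)+O(1),\qquad N=n-D\log^*\max\{n,1/\varepsilon\},\label{general}
\end{equation}
uniformly as long as $1-\varepsilon$ and $N/n$ are bounded away from zero. This covers parallel channels, multiple antennas, intersymbol interference and colored noise. At each fixed rate below capacity, \eqref{general} gives the height of the tower that describes the optimal error probability to within a bounded number of levels.

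As an auxiliary contribution, we prove the analogue of \eqref{general} on the whole boundary of the capacity region of the two-user Gaussian multiple-access channel (MAC) with feedback.

\subsection{Related Work}
Without feedback, the second-order term under the expected power constraint is a negative multiple of $\sqrt{n\log n}$, as shown by Yang, Caire, Durisi and Polyanskiy \cite{YCDP15}. With feedback and at rates below capacity, Schalkwijk and Kailath \cite{SK66} obtained doubly exponential decay of the error probability. Pinsker \cite{Pin68}, Kramer \cite{Kra69} and Zigangirov \cite{Zig70} obtained higher exponential orders. Gallager and Nakibo\u{g}lu \cite{GN10} showed that the optimal order grows linearly in $n$ and identified its slope.

For the AWGN channel, our code is essentially the scheme of \cite{GN10} with the on-off power control used in \cite{YCDP15,TFT17}, run for a growing number of rounds. Lemma~\ref{lemRound} is a version of the recursive lower bound in \cite{GN10}. The main novelty is the converse in Section~\ref{secConverse}. As in the meta-converse \cite{PPV10}, we compare the channel with an auxiliary output distribution, and the log-likelihood ratio contains the martingale studied in \cite{FT14}. Bounding its fluctuations directly costs order $\sqrt n$ or more. We instead switch the martingale off whenever the encoder has spent little energy, and we pay for what remains with wasted energy or wasted time.

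The feedback capacity of Gaussian channels with memory was characterized by Cover and Pombra \cite{CP89} and Kim \cite{Kim10}. State-space and convex formulations were developed by Yang, Kav\v{c}i\'c and Tatikonda \cite{YKT07}, Gattami \cite{Gat19}, and Sabag, Kostina and Hassibi \cite{SKH23}. The program \eqref{defC} has the form introduced in \cite{SKH23}. Fay and Sabag \cite{FS26} recently showed that a Schalkwijk--Kailath scheme achieves the capacity for every rational spectrum. Our proofs do not rely on these results, since we need a loss that is bounded over the whole block. For the MAC, the capacity region is due to Ozarow \cite{Ozarow} and the $\varepsilon$-capacity region to \cite{TFT17}.

\subsection{Paper Outline}
Section~\ref{secNotation} fixes the notation. Section~\ref{secSetup} defines the model and states the main theorem. Section~\ref{secPrelim} contains three preliminary lemmas. Sections~\ref{secConverse} and~\ref{secAch} prove the converse and achievability parts. Section~\ref{secMore} treats stationary noise and the MAC.

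\section{Notation}\label{secNotation}
Logarithms are natural. Let $\tow(0)=1$ and $\tow(j+1)=e^{\tow(j)}$, and define
\[
\log^*x\triangleq\min\{j\ge0:x\le\tow(j)\}.
\]
We write $|x|$ for the Euclidean norm, $|x|_\Pi^2$ for $x^T\Pi x$, and $\preceq$ for the positive semidefinite order. A square matrix is {\em stable} if its spectral radius is less than one. The indicator of an event $\mathcal A$ is $\one_{\mathcal A}$. The density of $\mathcal N(0,vI)$ on $\mathbb R^L$ is $\phi_v$. For $v>1$ we have $|x+z|^2\le v|z|^2+\frac v{v-1}|x|^2$, and hence
\begin{equation}
\log\frac{\phi_1(z)}{\phi_v(x+z)}\le\frac L2\log v+\frac{|x|^2}{2(v-1)}\qquad\text{for all }x,z\in\mathbb R^L.\label{pathwise}
\end{equation}
The letter $c$ denotes a positive constant that may change from line to line. Numbered constants are fixed once chosen. Unless stated otherwise, constants depend only on the channel and on the parameter $\eta$ of Theorem~\ref{thmMain}.

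\section{Linear Gaussian Channels with Feedback}\label{secSetup}
\begin{Definition}\label{defChannel}
A {\em linear Gaussian channel} has inputs $X_k\in\mathbb R^r$, states $S_k\in\mathbb R^d$ and outputs $Y_k\in\mathbb R^L$ related by
\[
S_1=0,\qquad S_{k+1}=FS_k+GX_k,\qquad T_k=HS_k+JX_k,\qquad Y_k=T_k+Z_k.
\]
Here $F$ is stable and the $Z_k$ are independent $\mathcal N(0,I)$ vectors. The impulse response $h_0=J$, $h_j=HF^{j-1}G$ $(j\ge1)$ is assumed not to vanish identically. The {\em round-trip time} is $D\triangleq1+\min\{j:h_j\ne0\}$.
\end{Definition}
\medskip

Only the impulse response matters, so we take $(F,G)$ controllable and $(F,H)$ observable. We allow $d=0$, in which case all statements about states are void. The AWGN channel has $d=0$ and $J=1$, and parallel Gaussian channels have $d=0$ and $J$ diagonal. Both have $D=1$.
\medskip
\begin{Definition}
An {\em $(n,M,P,\varepsilon)$-feedback code} consists of a message $W$, uniform on $\{1,\ldots,M\}$ and independent of the noise, encoding functions $X_k=f_k(W,Y^{k-1})$, and a decoding function $\hat W=\psi(Y^n)$, such that
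\[
\E\Big[\sum_{k=1}^n|X_k|^2\Big]\le nP\qquad\text{and}\qquad\Pr\{\hat W\ne W\}\le\varepsilon.
\]
The largest such $M$ is $M^*_{\rm fb}(n,\varepsilon,P)$. In a code with {\em common randomness}, $f_k$ and $\psi$ may also depend on a random element independent of $(W,Z^n)$, and both constraints are averaged over it.
\end{Definition}
\medskip

Let $A=[F\ \ G]$ and $B=[H\ \ J]$. For a matrix $\Sigma\succeq0$ of size $d+r$, with diagonal blocks $\Sigma_s$ and $\Sigma_x$, put
\[
\Psi(\Sigma)\triangleq I+B\Sigma B^T,\qquad \mathcal R(\Sigma)\triangleq A\Sigma A^T-A\Sigma B^T\Psi(\Sigma)^{-1}B\Sigma A^T,
\]
and define
\begin{equation}
\C(P)\triangleq\max\left\{\tfrac12\log\det\Psi(\Sigma):\ \Sigma\succeq0,\ \mathcal R(\Sigma)\succeq\Sigma_s,\ \tr\Sigma_x\le P\right\}.\label{defC}
\end{equation}
This is $\C_0(P)$ for the AWGN channel and the water-filling capacity for parallel channels. Our main theorem shows in particular that it is always the feedback capacity.
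\medskip
\begin{Theorem}\label{thmMain}
Fix a linear Gaussian channel and $\eta\in(0,1)$. There is a constant $c$ with the following property. Let $n\in\mathbb N$, $\varepsilon\in(0,1-\eta]$ and $P\in[\eta,1/\eta]$, and put
\[
\ell\triangleq\log^*\max\{n,1/\varepsilon\},\qquad N\triangleq n-D\ell,\qquad Q\triangleq\frac{nP}{(1-\varepsilon)N}.
\]
If $N\ge\eta n$, then
\[
\left|\log M^*_{\rm fb}(n,\varepsilon,P)-N\C(Q)\right|\le c.
\]
The upper bound also holds for codes with common randomness. The lower bound is attained by deterministic codes that meet the error and expected power constraints for each message separately.
\end{Theorem}
\medskip

Let $\varepsilon^*(n,R)$ be the infimum of the error probabilities of feedback codes with $\lceil e^{nR}\rceil$ messages and power $P$. Let $\C'_+$ be the right derivative of $\C$.
\medskip
\begin{Corollary}\label{corMain}
Fix a linear Gaussian channel and $P>0$.
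\begin{enumerate}
\item[(i)] For fixed $\varepsilon\in(0,1)$,
\[
\log M^*_{\rm fb}(n,\varepsilon,P)=n\C(P_\varepsilon)-D\big(\C(P_\varepsilon)-P_\varepsilon\C'_+(P_\varepsilon)\big)\log^*n+O(1),
\]
and $\C(P_\varepsilon)-P_\varepsilon\C'_+(P_\varepsilon)>0$.
\item[(ii)] For fixed $R\in(0,\C(P))$, let $x_R\in(0,1)$ solve $x_R\C(P/x_R)=R$. Then
\[
\log^*\frac1{\varepsilon^*(n,R)}=\frac{(1-x_R)n}{D}+O(1).
\]
\item[(iii)] For the AWGN channel at rate equal to capacity,
\[
\varepsilon^*(n,\C_0(P))=\frac{(1+P)\log(1+P)-P}{P}\cdot\frac{\log^*n}{n}+O\!\left(\frac1n\right).
\]
\end{enumerate}
\end{Corollary}

\section{Preliminaries for the Proof of Theorem~\ref{thmMain}}\label{secPrelim}
\subsection{A Dual Description of the Capacity}
In Theorem~\ref{thmMain}, $Q$ lies in $\mathcal I\triangleq[\eta,\eta^{-3}]$. We first record three facts about \eqref{defC}.

First, $\mathcal R(\Sigma)$ is the least of the matrices $(A-\Gamma B)\Sigma(A-\Gamma B)^T+\Gamma\Gamma^T$ as $\Gamma$ varies. Thus $\mathcal R$ is monotone and concave, and $\C$ is concave. By Schur complementation, $\mathcal R(\Sigma)\succeq\Sigma_s$ is equivalent to the affine constraint
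\[
\mathcal M(\Sigma)\triangleq\begin{bmatrix}A\Sigma A^T-\Sigma_s&A\Sigma B^T\\ B\Sigma A^T&\Psi(\Sigma)\end{bmatrix}\succeq0 .
\]

Second, a feasible $\Sigma$ satisfies $\Sigma_s\preceq(1+a)F\Sigma_sF^T+(1+1/a)G\Sigma_xG^T$ for every $a>0$. Taking $a$ small and iterating gives $\|\Sigma\|\le cP$. So the maximum in \eqref{defC} is attained, and $\C(P)=O(\log P)$ as $P\to\infty$.

Third, the program is strictly feasible. The solution of $K=\frac12(FKF^T+GG^T)$ is positive definite by controllability. For $\Sigma^\circ\triangleq t\diag(K,I)$ we have $\mathcal R(\Sigma^\circ)-\Sigma^\circ_s=tK-O(t^2)$. Hence, for all sufficiently small $t>0$,
\begin{equation}
\Sigma^\circ\succ0,\qquad\mathcal R(\Sigma^\circ)\succ\Sigma_s^\circ,\qquad\tr\Sigma^\circ_x\le\eta/2.\label{slater}
\end{equation}

\begin{Lemma}\label{lemDual}
For each $Q\in\mathcal I$ there are numbers $\kappa,\lambda>0$ and matrices $\Omega\succ0$, $\Pi\succ0$ and $\Gamma$ such that $F-\Gamma H$ is stable and the following hold:
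\begin{enumerate}
\item[(i)] $\C(Q')\le\kappa+\lambda Q'$ for all $Q'\ge0$, with equality at $Q'=Q$.
\item[(ii)] For all $\xi=(s,x)\in\mathbb R^{d+r}$,
\[
\tfrac12|B\xi|_\Omega^2+|(A-\Gamma B)\xi|_\Pi^2-|s|_\Pi^2\le\lambda|x|^2 .
\]
\item[(iii)] $-\frac12\log\det\Omega+\tr\Theta\le\kappa$, where $\Theta\triangleq\frac12(\Omega-I)+\Gamma^T\Pi\Gamma$.
\end{enumerate}
As $Q$ ranges over $\mathcal I$, the tuples $(\kappa,\lambda,\Omega,\Pi,\Gamma)$ can be taken from a compact set of tuples with the stated positivity and stability properties.
\end{Lemma}
\medskip

For the AWGN channel one takes $\Omega=1/(1+Q)$, $\lambda=\Omega/2$ and $\kappa=\C_0(Q)-\lambda Q$.
\begin{IEEEproof}
Let $\Sigma^*$ be optimal at power $Q$, and put $\Psi^*=\Psi(\Sigma^*)$. By \eqref{slater}, there are Lagrange multipliers $\lambda\ge0$ and $\Lambda\succeq0$ for the constraints $\tr\Sigma_x\le Q$ and $\mathcal M(\Sigma)\succeq0$. Statement (i) holds with $\kappa\triangleq\C(Q)-\lambda Q$. The point $\Sigma^*$ maximizes the Lagrangian over the cone $\Sigma\succeq0$, so it also maximizes the linearization
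\[
\mathcal L(\Sigma)=\tfrac12\log\det\Psi^*+\tfrac12\tr\big((\Psi^*)^{-1}\Psi(\Sigma)-I\big)+\tr(\Lambda\mathcal M(\Sigma))-\lambda\tr\Sigma_x,
\]
and $\mathcal L(\Sigma^*)=\kappa$. Since $\mathcal L$ is affine, its linear part is nonpositive on the cone and $\mathcal L(0)=\kappa$.

Any $\Lambda\succeq0$ can be written as $[I\ \ {-\Gamma}]^T\,\Pi\,[I\ \ {-\Gamma}]+\diag(0,\Lambda')$ with $\Pi,\Lambda'\succeq0$. Put $\Omega=(\Psi^*)^{-1}+2\Lambda'$. The linear part of $\mathcal L$ at $\Sigma=\xi\xi^T$ gives (ii). The constant part gives $\kappa=\frac12\log\det\Psi^*+\tr\Theta$, which implies (iii) because $\Omega\succeq(\Psi^*)^{-1}$.

Let $\bar F=F-\Gamma H$. Iterating (ii) with $x=0$ gives
\[
\Pi\succeq\tfrac12\sum_{j\ge0}(\bar F^j)^TH^T\Omega H\bar F^j .
\]
The pair $(\bar F,H)$ is observable, so $\Pi\succ0$ and $\bar F$ is stable. Next, sum (ii) along the trajectory $s_{k+1}=(A-\Gamma B)\xi_k$ with $s_1=0$, $x_1=x$ and $x_k=0$ for $k>1$. Here $B\xi_k=0$ for $k<D$ and $B\xi_D=h_{D-1}x$. Thus $\frac12|h_{D-1}x|_\Omega^2\le\lambda|x|^2$, which forces $\lambda>0$. By \eqref{slater} we have $\C(Q)>0$, so $B\Sigma^*B^T\ne0$. As $\Sigma^*/2$ is feasible at power $Q/2$, strict concavity of the logarithm gives $\kappa+\lambda Q/2\ge\C(Q/2)>\C(Q)/2$. Hence $\kappa>0$.

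Finally, the set of all optimal primal-dual tuples $(Q,\Sigma^*,\lambda,\Lambda)$ with $Q\in\mathcal I$ is closed. It is bounded, as one sees by evaluating the Lagrangian at $\Sigma^\circ$. The upper left block $\Pi$ of $\Lambda$ is invertible throughout this set, so $(\kappa,\lambda,\Omega,\Pi,\Gamma)$ is a continuous function on it.
\end{IEEEproof}

\subsection{The Effect of One Round Trip}
Fix a code, possibly with common randomness. Let $\mathcal F_t$ be generated by $W$, $Y^t$ and the common randomness. An {\em estimate at time $t$} is a message-valued function of $Y^t$ and the common randomness.
\medskip
\begin{Lemma}\label{lemRound}
Let $\mathcal B\in\mathcal F_t$ and $s\ge1+\frac12\sum_{k=t+1}^{t+D}\E|T_k|^2$. Let $W'$ be an estimate at time $t+D$, and put $p'=\Pr\{\mathcal B,\,W'\ne W\}$. Then there is an estimate $W''$ at time $t$ for which $p=\Pr\{\mathcal B,\,W''\ne W\}$ satisfies $p'\ge e^{-s/p}$, with the convention $e^{-s/0}=0$.
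\end{Lemma}
\begin{IEEEproof}
By the definition of $D$, the vectors $T_{t+1},\ldots,T_{t+D}$ are $\mathcal F_t$-measurable. Replace $Y_{t+1},\ldots,Y_{t+D}$ by independent standard Gaussian vectors. The relative entropy of the modified law with respect to the true law is at most $s-1$. Let $\tilde p$ be the probability of $\mathcal B\cap\{W'\ne W\}$ under the modified law. Fixing suitable values of the substituted vectors gives an estimate at time $t$ with $p\le\tilde p$. If $\tilde p=0$ we are done. Otherwise, data processing and $(1-\tilde p)\log(1-\tilde p)\ge-\tilde p$ give $s-1\ge\tilde p\log(\tilde p/p')-\tilde p$. Therefore
\[
\log\frac1{p'}\le\frac{s-1}{\tilde p}+1+\log\frac1{\tilde p}\le\frac s{\tilde p}\le\frac sp .
\]
\end{IEEEproof}

\subsection{From Linear Schemes to Codes}
This subsection applies both to a linear Gaussian channel with one transmitter and to the channel $Y_k=X_{1,k}+X_{2,k}+Z_k$ with two transmitters, for which $D=1$. In a {\em linear scheme} of length $m$, transmitter $i$ holds a standard Gaussian vector $\theta_i$ and sends linear functions of $\theta_i$ and the past outputs. The $\theta_i$ and the noise are independent. Let $\nu$ be the total dimension of the $\theta_i$, and let $\mathcal E_i$ be the expected energy used by transmitter $i$. The next lemma extends the retransmission method of \cite{GN10}.
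\medskip
\begin{Lemma}\label{lemConvert}
Consider a linear scheme of length $m$ whose expected power in each slot is at most $\bar P$. Let $\ell\ge1$ and $1/\tow(\ell)\le\varepsilon<1$. There is a code of length $1+m+D\ell$ with $\log M_i\ge I(\theta_i;Y^m)$ such that, for every choice of the messages, the error probability is at most $\varepsilon$ and the expected energy of transmitter $i$ is at most
\[
\big(1-\varepsilon+1/\tow(\ell)\big)(\mathcal E_i+c).
\]
Here $c$ depends only on the channel, $\nu$ and $\bar P$.
\end{Lemma}
\begin{IEEEproof}
The first slot is silent. By comparing $|Y_1|$ with a threshold, all parties abandon the transmission with probability $\varepsilon-1/\tow(\ell)$. It remains to build a code of length $m+D\ell$ with error probability at most $1/\tow(\ell)$ and energies at most $\mathcal E_i+c$. We restart the clock for this code.

{\em Linear phase.} Let $\theta\in\mathbb R^\nu$ collect all the sources, and let $\hat\theta$ be the linear function $\E[\theta|Y^m]$ of the outputs. Rotate each $\theta_i$ so that its own error covariance is diagonal, and let $\sigma_a^2\in(0,1]$ be the error variance of coordinate $a$. Then $I(\theta_i;Y^m)$ is the sum of $-\log\sigma_a$ over the coordinates of transmitter $i$. Give coordinate $a$ a message digit $w_a\in\{0,\ldots,\lceil1/\sigma_a\rceil-1\}$, so that $\log M_i\ge I(\theta_i;Y^m)$. Run the same linear maps with coordinate $a$ of $\theta$ set to $\sigma_aw_a/\sqrt\nu$. Note that now $|\theta|\le1$.

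Every scalar signal in the scheme has the form $u^T\theta+v^TZ^m$. For fixed $|\theta|\le1$, it is Gaussian with second moment at most $|u|^2+|v|^2$, which is its variance in the original scheme. Hence the energies do not increase, and the final state $S_{m+1}$ is Gaussian with bounded second moment. Let $\hat w_a$ be the integer nearest to $\sqrt\nu/\sigma_a$ times coordinate $a$ of $\hat\theta$. Then $w_a-\hat w_a$ is within $1/2$ of a Gaussian variable with second moment at most $\nu$. Through the feedback, its owner knows it.

{\em Correction phase.} Encode each $w_a-\hat w_a$ as a nonnegative integer by the map $x\mapsto2|x|-\one_{\{x<0\}}$. Interleave the binary digits of these $\nu$ integers to form one integer $V_0$. Then $V_0\le(4\max_a|w_a-\hat w_a|)^\nu$, and each binary position of $V_0$ belongs to one transmitter.

Choose $x_0$ with $|h_{D-1}x_0|=1$, and gains $1\le g_0\le g_1\le\cdots$ to be specified. There are $\ell$ rounds of $D$ slots. In round $j$, the input is $g_jV_{j-1}x_0$ in the first slot and zero in the others. With two transmitters, each sends the part of $V_{j-1}$ in its own binary positions, and the channel adds the parts. The receiver projects the last output of the round on $h_{D-1}x_0$ and obtains $g_jV_{j-1}+\tilde Z_j$, where $\tilde Z_j$ consists of noise and interference from earlier inputs. It divides by $g_j$ and rounds to the nearest nonnegative integer $\hat V_j$. Put $V_j=V_{j-1}\oplus\hat V_j$, where $\oplus$ is bitwise addition modulo two. Each transmitter knows its own positions of $V_j$. The receiver estimates $V_0$ by $\hat V_1\oplus\cdots\oplus\hat V_\ell$, so decoding is correct if $V_\ell=0$. By construction,
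\begin{equation}
V_j\le2V_{j-1}+2|\tilde Z_j|/g_j,\qquad\text{and}\qquad V_j=0\ \text{ if }|\tilde Z_j|<g_j/2.\label{round}
\end{equation}

{\em Analysis.} Let $\zeta=1+V_0+|S_{m+1}|+\max_{1\le j\le\ell}|Z_{m+jD}|/j$. Gaussian tail bounds give
\begin{equation}
\Pr\{\zeta>x\}\le c\exp(-x^{1/\nu})\qquad(x\ge0).\label{tail}
\end{equation}
By stability, $|\tilde Z_j|\le j\zeta+c\big(\zeta+\sum_{1\le i<j}g_iV_{i-1}\big)$. Together with \eqref{round}, induction then shows that, for a large constant $\bar c$ not depending on the gains,
\[
|\tilde Z_j|\le\tfrac14\bar c^{\,j}g_{j-1}\zeta\qquad\text{and}\qquad V_j\le\bar c^{\,j}\zeta .
\]
Take $t_j=\tow(j+j_0)$ and $g_j=t_j^{4\nu}$. If the constant $j_0$ is large, then $\bar c^{\,j}g_{j-1}=\bar c^{\,j}(\log t_j)^{4\nu}\le t_j^{2\nu}$ for all $j\ge1$. So $V_j=0$ whenever $\zeta\le t_j^{2\nu}$, and \eqref{tail} gives $\Pr\{V_j\ne0\}\le ce^{-t_j^2}$. For $j=\ell$ and large $j_0$, this is at most $1/\tow(\ell)$. The first round uses bounded expected energy. By the Cauchy--Schwarz inequality, round $j+1$ uses at most
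\[
c\,g_{j+1}^2\bar c^{\,2j}\big(\E[\zeta^4]\Pr\{V_j\ne0\}\big)^{1/2}\le c\,\bar c^{\,2j}e^{8\nu t_j-t_j^2/2},
\]
which is summable in $j$.
\end{IEEEproof}

\section{Proof of the Converse Part of Theorem~\ref{thmMain}}\label{secConverse}
\subsection{Bounding the Code Size by an Expected Log-Likelihood Ratio}
Fix an $(n,M,P,\varepsilon)$-feedback code, possibly with common randomness. All densities below are conditional on the common randomness. Let $\mathcal C=\{\hat W=W\}$ and $E_t=\sum_{k\le t}|X_k|^2$. For a positive function $q$ with $\int q(y^n)\,\mathrm dy^n\le1$, put
\[
\imath\triangleq\log\frac{\prod_{k=1}^n\phi_1(Z_k)}{q(Y^n)} .
\]
The numerator is the density of $Y^n$ given $W$. Since the decoding sets are disjoint, $\E[\one_{\mathcal C}e^{-\imath}]\le1/M$. Jensen's inequality conditional on $\mathcal C$ gives
\begin{equation}
\Pr\{\mathcal C\}\log\big(M\Pr\{\mathcal C\}\big)\le\E[\one_{\mathcal C}\,\imath].\label{basic}
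\end{equation}
By stability, $\sum_k|T_k|^2\le cE_n$. Taking $q=\prod_k\phi_2(y_k)$ and using \eqref{pathwise} therefore shows that $\log M\le cn$. So we may assume that $n$ exceeds any given constant.

Take $\kappa,\lambda,\Omega,\Pi,\Gamma$ from Lemma~\ref{lemDual}. By the compactness stated there, the constants chosen below are uniform in $Q$.

\subsection{Splitting the Block into Two Phases}
We split the block at a time near $N$ at which the channel stores little energy. Let $e_k=\E|X_k|^2$, and let $b\ge2P/\eta$ be a constant to be fixed in Section~\ref{secSecond}. Choose $m\in\{0,\ldots,N\}$ to maximize $\sum_{k=m+1}^N(e_k-b)$, and put $\bar E=\sum_{k=m+1}^ne_k$. Comparison with the choice $N$ gives
\begin{equation}
N-m\le\bar E/b,\qquad\text{and hence}\qquad m\ge\eta n/2.\label{split}
\end{equation}
Comparison with the choice $m-j$ gives $e_{m-j+1}\le bj$ for $1\le j\le m$. Moreover $|T_k|^2\le c\sum_j\|h_j\||X_{k-j}|^2$, and $\|h_j\|$ decays exponentially. It follows that
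\begin{equation}
\sum_{k=m+1}^n\E|T_k|^2\le c_1(\bar E+b),\label{tailEnergy}
\end{equation}
where $c_1$ depends only on the channel. We will take $q(y^n)=q_1(y^m)\,q_2(y_{m+1}^n|y^m)$, and we write $\imath=\imath_1+\imath_2$ accordingly.

\subsection{Charging the First Phase for Wasted Time and Energy}
Define a predictor by $\hat S_1=0$ and $\hat S_{k+1}=F\hat S_k+\Gamma(Y_k-H\hat S_k)$. Let $\tilde q_k(\cdot|Y^{k-1})$ be the density of $\mathcal N(H\hat S_k,\Omega^{-1})$. Put $\Delta_k=S_k-\hat S_k$ and $\Xi_k=(\Delta_k,X_k)$. Then $\Xi_k$ is $\mathcal F_{k-1}$-measurable, and
\[
Y_k-H\hat S_k=B\Xi_k+Z_k,\qquad\Delta_{k+1}=(A-\Gamma B)\Xi_k-\Gamma Z_k .
\]
Expanding the squares and applying Lemma~\ref{lemDual}(ii)--(iii), we obtain
\begin{equation}
\log\frac{\phi_1(Z_k)}{\tilde q_k(Y_k|Y^{k-1})}\le\kappa+\lambda|X_k|^2+|\Delta_k|_\Pi^2-|\Delta_{k+1}|_\Pi^2+U_k,\label{step}
\end{equation}
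where
\[
U_k\triangleq Z_k^T\big(\Omega B-2\Gamma^T\Pi(A-\Gamma B)\big)\Xi_k+Z_k^T\Theta Z_k-\tr\Theta
\]
is a square-integrable martingale difference.

Since $F$ and $F-\Gamma H$ are stable, there is a constant $c_2$ such that, on every sample path and for all $t$,
\begin{equation}
\sum_{k\le t}|T_k|^2\le c_2E_t,\qquad\sum_{k\le t}|\Xi_k|^2\le c_2\Big(E_t+\sum_{k\le t}|Z_k|^2\Big),\qquad|\Delta_{t+1}|_\Pi^2\le c_2\big(E_t+|\bar Z_t|^2\big).\label{stable}
\end{equation}
Here $\bar Z_t=\sum_{k\le t}(F-\Gamma H)^{t-k}\Gamma Z_k$ is Gaussian with bounded covariance. Choose, in this order, constants $v_1>1$, $\delta\in(0,1]$ and $\gamma>0$ such that
\begin{equation}
\frac L2\log v_1\le\frac\kappa8,\qquad c_2\delta\Big(1+\frac1{2(v_1-1)}\Big)\le\frac\kappa8,\qquad2\gamma\le\frac\kappa8,\qquad\gamma\Big(1+\frac1\delta\Big)\le\frac\lambda2 .\label{constants}
\end{equation}
Call the encoder {\em active} at time $k$ if $E_k\ge\delta k$, and define
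\[
a_k\triangleq\one_{\{E_k\ge\delta k\}},\qquad\bar U\triangleq\sum_{k=1}^ma_kU_k,\qquad\mathcal A\triangleq\{a_m=1\}.
\]
The indicator $a_k$ is $\mathcal F_{k-1}$-measurable, so $\E[\bar U]=0$.

We claim that there is a random variable $\zeta\ge0$ with $\E[\zeta]\le c$ such that
\begin{equation}
c_2|\bar Z_t|^2-\sum_{k\le t}a_kU_k\le\gamma(t+E_t)+\zeta\qquad\text{simultaneously for all }0\le t\le m.\label{maximal}
\end{equation}
Indeed, for all small $\alpha>0$ the Gaussian moment generating function gives $\log\E[e^{-\alpha a_kU_k}|\mathcal F_{k-1}]\le c\alpha^2(1+|\Xi_k|^2)$, with $c$ independent of $\alpha$. By the maximal inequality for nonnegative supermartingales,
\[
\zeta_1\triangleq\max_{0\le t\le m}\Big(-\sum_{k\le t}a_kU_k-c\alpha\sum_{k\le t}(1+|\Xi_k|^2)\Big)
\]
satisfies $\Pr\{\zeta_1>x\}\le e^{-\alpha x}$. By Chernoff and union bounds, the variables $\max_t(\sum_{k\le t}|Z_k|^2-2Lt)$ and $\max_t(c_2|\bar Z_t|^2-\gamma t/2)$ also have bounded means. The middle inequality in \eqref{stable} now gives \eqref{maximal} when $\alpha$ is a small enough constant.

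The auxiliary distribution for the first phase is a mixture over the time at which the transmission really begins:
\[
q_1(y^m)\triangleq(1-e^{-\kappa/8})\sum_{t=0}^me^{-\kappa t/8}\prod_{k\le t}\phi_{v_1}(y_k)\prod_{t<k\le m}\tilde q_k(y_k|y^{k-1}).
\]
Let $\tau$ be the last $k\le m$ with $a_k=0$, or $0$ if there is none. Then $E_\tau\le\delta\tau$. On every sample path,
\begin{align}
\imath_1&\stackrel{\text{(a)}}\le c+\frac{\kappa\tau}8+\frac{L\tau}2\log v_1+\frac{c_2E_\tau}{2(v_1-1)}+\kappa(m-\tau)+\lambda E_m+|\Delta_{\tau+1}|_\Pi^2+\sum_{\tau<k\le m}U_k\notag\\
&\stackrel{\text{(b)}}\le c+\kappa m-\frac{5\kappa\tau}8+\lambda E_m+\bar U+c_2|\bar Z_\tau|^2-\sum_{k\le\tau}a_kU_k\notag\\
&\stackrel{\text{(c)}}\le c+\kappa m+\lambda E_m+\bar U+\zeta-\frac{\kappa\tau}2,\label{success}
\end{align}
where
\begin{enumerate}
\item[(a)] keeps only the term $t=\tau$ of the mixture, and uses \eqref{pathwise} and \eqref{stable} up to time $\tau$ and \eqref{step} afterwards.
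\item[(b)] uses \eqref{stable}, \eqref{constants} and the fact that $a_k=1$ for $\tau<k\le m$.
\item[(c)] uses \eqref{maximal} and $\gamma(\tau+E_\tau)\le\kappa\tau/8$. Since \eqref{maximal} holds for all $t$ at once, $\tau$ need not be a stopping time.
\end{enumerate}
Now let $\tau'$ be the last $k\le m$ with $a_k=1$, or $0$ if there is none. Then $\tau'\le E_m/\delta$, and \eqref{maximal} at $t=\tau'$ gives $-\bar U\le\lambda E_m/2+\zeta$. Equivalently,
\begin{equation}
0\le\lambda E_m+\bar U+\zeta-\frac{\lambda E_m}2.\label{failure}
\end{equation}

We use \eqref{success} on $\mathcal C$ and \eqref{failure} on its complement. The same zero-mean variable $\bar U$ appears in both, so it vanishes on taking expectations, however strongly it is correlated with $\mathcal C$. On $\mathcal C\setminus\mathcal A$ we have $\tau=m$, and on $\mathcal A\setminus\mathcal C$ we have $E_m\ge\delta m$. With
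\[
\beta\triangleq\Pr\{\mathcal C\setminus\mathcal A\}+\Pr\{\mathcal A\setminus\mathcal C\},\qquad c_3\triangleq\tfrac12\min\{\kappa,\lambda\delta\},
\]
we conclude that
\begin{equation}
\E[\one_{\mathcal C}\,\imath_1]\le\kappa m\Pr\{\mathcal C\}+\lambda\E[E_m]-c_3m\beta+c.\label{phase1}
\end{equation}

\subsection{Bounding the Information in the Second Phase}\label{secSecond}
Choose $v_2>1$ with $c_1/(2(v_2-1))\le\lambda/4$. Put $c_4=\log2+\frac{DL}2\log v_2$, and fix $b=\max\{2P/\eta,\,4c_4/\lambda\}$.

For $0\le j\le\ell$, let $\hat W_j$ be an estimate at time $N+jD$, with $\hat W_\ell=\hat W$. These estimates are chosen below. Let $q_2$ be a mixture of $\ell+1$ conditional laws with weights $2^{-j-1}$. Under the $j$th law, the outputs at times $m+1,\ldots,N+jD$ are independent with density $\phi_{v_2}$. Each later output has the conditional law, given the past outputs, that it would have if the message were $\hat W_j$.

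On $\mathcal C$ there is a least index $j^*$ with $\hat W_{j^*}=W$. Under that component, the outputs after time $N+j^*D$ contribute nothing to the log-likelihood ratio. By \eqref{pathwise},
\[
\imath_2\le\log2+c_4(N-m+j^*)+\frac1{2(v_2-1)}\sum_{k>m}|T_k|^2\qquad\text{on }\mathcal C.
\]
Using \eqref{split} and \eqref{tailEnergy}, we obtain
\begin{equation}
\E[\one_{\mathcal C}\,\imath_2]\le c+\frac{\lambda\bar E}2+c_4\sum_{j<\ell}\Pr\{\mathcal C,\,\hat W_j\ne W\}.\label{phase2a}
\end{equation}

To choose the estimates, let $\mathcal B$ be the whole sample space if $\varepsilon\le1/n$, and let $\mathcal B=\mathcal A$ otherwise. In both cases $\mathcal B\in\mathcal F_N$. Starting from $\hat W_\ell$, apply Lemma~\ref{lemRound} backwards with $s=1+c_1(\bar E+b)/2$. Put $p_j=\Pr\{\mathcal B,\,\hat W_j\ne W\}$ and $u_j=2s/p_j\in[2s,\infty]$. The lemma gives
\[
u_{j+1}\le2se^{u_j/2}\le u_je^{u_j/2}\le e^{u_j}.
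\]
Suppose that $p_\ell\le1/\tow(\ell-2)$. Then $u_j\ge\tow(j-2)$ for $2\le j\le\ell$. Since $p_j\le\sqrt{p_j}$,
\begin{equation}
\sum_{j<\ell}p_j\le2+\sum_{j\ge2}\sqrt{\frac{2s}{\tow(j-2)}}\le c\sqrt s.\label{sump}
\end{equation}
There are three cases for the sum in \eqref{phase2a}.
\begin{enumerate}
\item If $\varepsilon\le1/n$, then $p_\ell\le\varepsilon<1/\tow(\ell-1)$. By \eqref{sump}, the sum is at most $c\sqrt s$.
\item If $\varepsilon>1/n$ and $\beta\le n^{-1/2}$, then $\ell=\log^*n$ and $p_\ell\le\beta\le1/\log n<1/\tow(\ell-2)$. Each term is at most $p_j+\beta$, so the sum is at most $c\sqrt s+\beta\log^*n$.
\item If $\varepsilon>1/n$ and $\beta>n^{-1/2}$, the sum is at most $\ell\le\beta\sqrt n\log^*n$.
\end{enumerate}
For large $n$, \eqref{split} gives $c_4\sqrt n\log^*n\le c_3m$. Also, any fixed multiple of $\sqrt s$ is at most $\lambda\bar E/2+c$. In all three cases, therefore,
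\begin{equation}
\E[\one_{\mathcal C}\,\imath_2]\le\lambda\bar E+c_3m\beta+c.\label{phase2}
\end{equation}

\subsection{Combining the Two Phases}
Add \eqref{phase1} and \eqref{phase2}, and use $\E[E_m]+\bar E\le nP$ and $m\le N$. By \eqref{basic},
\[
\Pr\{\mathcal C\}\log\big(M\Pr\{\mathcal C\}\big)\le\kappa N\Pr\{\mathcal C\}+\lambda nP+c .
\]
Since $\Pr\{\mathcal C\}\ge1-\varepsilon\ge\eta$, it follows that
\[
\log M\le\kappa N+\frac{\lambda nP}{1-\varepsilon}+c=N(\kappa+\lambda Q)+c=N\C(Q)+c .
\]

\section{Proofs of the Achievability Part of Theorem~\ref{thmMain} and of Corollary~\ref{corMain}}\label{secAch}
\subsection{Realizing Any Covariance with a Source of Bounded Dimension}
The constant in Lemma~\ref{lemConvert} depends on the dimension of the source, so we cannot introduce a fresh Gaussian variable in every slot. We show that one source $\theta\sim\mathcal N(0,I_{d+r})$ suffices.

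Suppose that a linear scheme has been defined up to time $k-1$. The error $\theta-\E[\theta|Y^{k-1}]$ has a nonsingular covariance, because every observation contains nondegenerate noise. Let $\tilde\theta_k\sim\mathcal N(0,I_{d+r})$ be this error after whitening. The state $S_k$ is linear in $(\theta,Y^{k-1})$, so $S_k-\E[S_k|Y^{k-1}]=O_k\tilde\theta_k$ for some matrix $O_k$. Put $K_k=O_kO_k^T$.

Let $\Sigma\succeq0$ be any {\em target} with $\Sigma_s\preceq K_k$, and put $\Sigma'=\Sigma+\diag(K_k-\Sigma_s,0)$. The first $d$ rows of $(\Sigma')^{1/2}$ have the same Gram matrix as the rows of $O_k$. Multiplying $(\Sigma')^{1/2}$ on the right by an orthogonal matrix, we can make these rows equal to $O_k$. Let $O_k'$ consist of the other $r$ rows, and send $X_k=O_k'\tilde\theta_k$. The conditional covariance of $(S_k,X_k)$ given $Y^{k-1}$ is then $\Sigma'$. Gaussian conditioning and the monotonicity of $\Psi$ and $\mathcal R$ give
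\begin{equation}
\E|X_k|^2=\tr\Sigma_x,\qquad I(\theta;Y_k|Y^{k-1})\ge\tfrac12\log\det\Psi(\Sigma),\qquad K_{k+1}=\mathcal R(\Sigma')\succeq\mathcal R(\Sigma).\label{target}
\end{equation}

\subsection{Approaching the Optimal Covariance at a Bounded Cost}
In the first $d$ slots, use the target $\diag(0,I)$. The matrices $K_k$ then evolve as they would for independent standard Gaussian inputs. Such inputs have a nonsingular conditional covariance given the outputs, so $K_{d+1}\succ0$ by controllability. Take $\Sigma^\circ$ in \eqref{slater} so small that $\Sigma_s^\circ\preceq K_{d+1}$.

Let $\Sigma^*$ be optimal at power $Q$. As $\Sigma^*$ is bounded for $Q\in\mathcal I$, there is a constant $\alpha\in(0,1)$ with $(1-\alpha)\Sigma_s^*\preceq\mathcal R(\Sigma^\circ)-\Sigma^\circ_s$. In slot $d+1+j$, for $j\ge0$, use the target
\[
\Sigma^{(j)}\triangleq(1-\alpha^j)\Sigma^*+\alpha^j\Sigma^\circ .
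\]
These targets are admissible by induction, because the concavity of $\mathcal R$ gives
\[
\mathcal R(\Sigma^{(j)})\succeq(1-\alpha^j)\Sigma_s^*+\alpha^j\big(\Sigma_s^\circ+(1-\alpha)\Sigma_s^*\big)\succeq\Sigma_s^{(j+1)} .
\]
By \eqref{target}, this slot uses power at most $Q$ and conveys at least $(1-\alpha^j)\C(Q)$ nats. We have thus built, for every $m$, a linear scheme with bounded power in each slot and
\begin{equation}
\mathcal E\le mQ+c,\qquad I(\theta;Y^m)\ge m\C(Q)-c.\label{linear}
\end{equation}

\subsection{Meeting the Length and Power Constraints}\label{secBudget}
We may assume that $n$ is large, since otherwise $M=1$ suffices. By the definition of $\ell$, we have $1/\tow(\ell)\le\min\{\varepsilon,1/n\}$. Apply Lemma~\ref{lemConvert} to \eqref{linear} with $m=N-c_5$, where $c_5\ge1$ is an integer constant. The length is at most $n$, and the error probability of each message is at most $\varepsilon$. If $c_5$ is large enough, the expected energy of each message is at most
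\[
(1-\varepsilon+1/n)(NQ-c_5Q+c)\le(1-\varepsilon)NQ=nP .
\]
Finally, $\log M\ge m\C(Q)-c\ge N\C(Q)-c$. This completes the proof of Theorem~\ref{thmMain}.

\subsection{Deducing Corollary~\ref{corMain}}
(i) For large $n$ we have $\ell=\log^*n$ and $Q=P_\varepsilon+P_\varepsilon D\ell/N$. For some $a>0$,
\[
\C(P_\varepsilon+x)=\C(P_\varepsilon)+x\C'_+(P_\varepsilon)+O(x^{1+a})\qquad\text{as }x\downarrow0 .
\]
For the AWGN channel this is Taylor's theorem. In general, $e^{2\C}$ is semialgebraic by \eqref{defC}, so it has a Puiseux expansion to the right of $P_\varepsilon$ \cite{BCR}. That expansion has no exponent in $(0,1)$, because $\C$ is locally Lipschitz. Substituting into $N\C(Q)$ gives the formula. Lemma~\ref{lemDual} at power $P_\varepsilon$ gives $\lambda\ge\C'_+(P_\varepsilon)$, so $\C(P_\varepsilon)-P_\varepsilon\C'_+(P_\varepsilon)\ge\kappa>0$.

(ii) The function $x\mapsto x\C(P/x)$ tends to zero as $x\downarrow0$. By Lemma~\ref{lemDual}(i), its difference quotients are bounded below by a positive constant on each compact subset of $(0,1]$. Hence $x_R$ exists and is unique. Apply Theorem~\ref{thmMain} with $\varepsilon=1/\tow(\ell_\pm)$, where $\ell_\pm=\lfloor(1-x_R)n/D\rfloor\pm c'$ and $c'$ is a large integer. The factor $1-\varepsilon$ changes $N\C(Q)$ by $o(1)$. For $\ell_+$, no code has $\lceil e^{nR}\rceil$ messages. For $\ell_-$, some code has more, and messages can be deleted because the constraints hold for each message. Thus $1/\tow(\ell_+)\le\varepsilon^*(n,R)\le1/\tow(\ell_-)$.

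(iii) Let $\lambda=1/(2(1+P))$ and $\kappa=\C_0(P)-\lambda P$. For $\varepsilon=a/n$ with $1\le a\le\sqrt n$, Theorem~\ref{thmMain} gives
\[
\log M^*_{\rm fb}(n,\varepsilon,P)=n\C_0(P)+\lambda Pa-\kappa\log^*n+O(1).
\]
Take $a=\kappa\log^*n/(\lambda P)\pm c'$ and argue as in (ii).

\section{Stationary Noise and the Multiple-Access Channel}\label{secMore}
\subsection{Problem Setups and Main Results}
In Definition~\ref{defChannel} the channel starts from a known state. In the stationary model of \cite{CP89,Kim10}, neither party knows the past of the noise. This does not change the answer.
\medskip
\begin{Theorem}\label{thmStationary}
Consider the scalar channel $Y_k=X_k+Z_k'$, where $\{Z_k'\}$ is a zero-mean stationary Gaussian process whose spectral density is rational, finite and strictly positive on the unit circle. Then Theorem~\ref{thmMain} and Corollary~\ref{corMain}(i)--(ii) hold with $D=1$ and with $\C$ equal to the feedback capacity of this channel.
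\end{Theorem}
\medskip

The Gaussian MAC with feedback has output $Y_k=X_{1,k}+X_{2,k}+Z_k$, where the $Z_k$ are independent and standard Gaussian. The messages $W_i\in\{1,\ldots,M_i\}$ are independent and uniform, and $X_{i,k}$ is a function of $(W_i,Y^{k-1})$. Let $\mathcal S(n,\varepsilon)$ be the set of pairs $(\log M_1,\log M_2)$ for which some code has $\sum_k\E[X_{i,k}^2]\le nP_i$ for $i=1,2$ and decodes both messages with probability at least $1-\varepsilon$. For powers $Q_1,Q_2$ and $\rho\in[0,1]$, put
\[
I_i(\rho)\triangleq\C_0\big(Q_i(1-\rho^2)\big),\qquad I_{12}(\rho)\triangleq\C_0\big(Q_1+Q_2+2\rho\sqrt{Q_1Q_2}\big).
\]
Ozarow's capacity region \cite{Ozarow} is
\[
\mathcal O(Q_1,Q_2)\triangleq\bigcup_{\rho\in[0,1]}\big\{(R_1,R_2)\in\mathbb R_+^2:R_1\le I_1(\rho),\ R_2\le I_2(\rho),\ R_1+R_2\le I_{12}(\rho)\big\}.
\]

\begin{Theorem}\label{thmMAC}
Fix $\eta\in(0,1)$. Let $P_1,P_2\in[\eta,1/\eta]$ and $\varepsilon\in(0,1-\eta]$, and suppose that $N\triangleq n-\log^*\max\{n,1/\varepsilon\}\ge\eta n$. Put $Q_i=nP_i/((1-\varepsilon)N)$. Then the Hausdorff distance between $\mathcal S(n,\varepsilon)$ and $N\,\mathcal O(Q_1,Q_2)$ is at most a constant depending only on $\eta$.
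\end{Theorem}

\subsection{Proof of Theorem~\ref{thmStationary}}
By spectral factorization, there is a causal stable rational filter $h$, with a causal stable inverse, that maps $\{Z_k'\}$ to standard white noise $\{Z_k\}$. Apply $h$ to $(\ldots,0,0,Y_1,Y_2,\ldots)$. This operation is causal and causally invertible. It produces the channel of Definition~\ref{defChannel} with impulse response $h$ and $D=1$, except that the initial state is
\[
S_1=-\sum_{i\le0}F^{-i}GZ_i' .
\]
This vector is Gaussian and independent of $Z_1,Z_2,\ldots$. From now on, $Y_k$ denotes the filtered output.

For the converse, reveal $S_1$ to both parties. They can subtract its response $HF^{k-1}S_1$, and Theorem~\ref{thmMain} applies with $S_1$ as common randomness.

For achievability, use the code of Section~\ref{secAch}, with the threshold on $|Y_1|$ adjusted to the actual law of $Y_1$. The transmission goes ahead with probability at least $\eta$. Conditional on this event, $S_1$ is symmetric, has Gaussian tails with uniform constants, and is independent of $Z_2,Z_3,\ldots$. Its effect on the linear phase is to add to the noise sequence a vector $\omega$, linear in $S_1$, with $|\omega|\le c|S_1|$.

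We claim that the linear map from the noise sequence to the input sequence has norm at most $c$, for all $m$. Consider the original scheme, with Gaussian $\theta$ and zero initial state. Its innovations are independent and have bounded variances. Since $\E[X_k|Y^{k-1}]=0$, the outputs are obtained from the innovations by a filter with stable state matrix $F$ and bounded gains $A\Sigma'B^T\Psi(\Sigma')^{-1}$. Thus the covariance of $Y^m$ is at most $cI$, so the map from noise to outputs has bounded norm. The inputs are obtained by applying the stable filter $h^{-1}$ to the outputs minus the noise, which proves the claim.

It follows that $\omega$ adds at most $c\,\E|\omega|^2$ to the expected energy, as the cross terms vanish by symmetry. It moves the final state by at most $c|S_1|$. It moves coordinate $a$ of the estimation error by at most $\sigma_a|\omega|$, because the noise coefficients of that error have norm at most $\sigma_a$. Hence \eqref{tail} still holds, and the rest of the proof is unchanged. The two bounds together identify $\C$ in \eqref{defC} as the feedback capacity. \hfill$\blacksquare$

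\subsection{Proof of Theorem~\ref{thmMAC}}
Fix $\rho_0<1$ such that $I_1(\rho_0)+I_2(\rho_0)\le I_{12}(0)$ for all $Q_1,Q_2\in\mathcal I$.

{\em Converse.} Given a code, put
\[
\rho=\frac{\sum_k\E[X_{1,k}X_{2,k}]}{n\sqrt{P_1P_2}}\in[-1,1],\qquad a=\rho\sqrt{P_1/P_2}.
\]
Treat $W_2$ as common randomness. Given $W_2$, the sequence $Y_k$ and the sequence
\[
Y_k-(1+a)X_{2,k}=(X_{1,k}-aX_{2,k})+Z_k
\]
determine each other causally. We obtain a feedback code for $W_1$ on the AWGN channel, with inputs $X_{1,k}-aX_{2,k}$ and expected power at most $P_1(1-\rho^2)$. The same holds with the users exchanged. In addition, $X_{1,k}+X_{2,k}$ is a code for $(W_1,W_2)$ with expected power at most $P_1+P_2+2|\rho|\sqrt{P_1P_2}$.

If $|\rho|\le\rho_0$, these three power bounds lie in a fixed compact subset of $(0,\infty)$. Theorem~\ref{thmMain}, with a smaller $\eta$, gives
\[
\log M_i\le NI_i(|\rho|)+c,\qquad\log(M_1M_2)\le NI_{12}(|\rho|)+c .
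\]
If $|\rho|>\rho_0$, it gives $\log M_i\le NI_i(\rho_0)+c$, and the sum constraint at $\rho_0$ is redundant. In both cases the pair is within distance $c$ of $N\mathcal O(Q_1,Q_2)$.

{\em Achievability.} Let $\rho^*\le\rho_0$ solve $I_1(\rho)+I_2(\rho)=I_{12}(\rho)$. Values $\rho>\rho^*$ add nothing to $\mathcal O$. For $\rho\le\rho^*$, consider the corner point
\[
R_1=I_1(\rho),\qquad R_2=I_{12}(\rho)-I_1(\rho)\le I_2(\rho).
\]
Here $R_2\ge I_{12}(0)-I_1(0)$ is bounded away from zero. Ozarow reaches such points by superimposing a code without feedback on a linear scheme. To keep the loss bounded, we use instead a linear scheme with one extra source dimension.

Let $\theta_1\in\mathbb R^2$ and $\theta_2\in\mathbb R$. Let $r_k$ be the largest correlation, given $Y^k$, between $\theta_2$ and a linear function of $\theta_1$. Put $x_k=1/(1-r_k^2)$, so that $I(\theta_1;\theta_2|Y^k)=\frac12\log x_k$. In slot 1, the users send $g$ times the first coordinate of $\theta_1$ and $g\theta_2$, respectively. Then $r_1=g^2/(1+g^2)$, which is at least $\rho_0$ for a suitable constant $g$.

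Suppose that $r_k\ge\rho$. In slot $k+1$, user 2 sends its estimation error $\theta_2-\E[\theta_2|Y^k]$, scaled to power $Q_2$. User 1 sends a linear function of its own estimation error that has power $Q_1$ and correlation exactly $\rho$ with $X_{2,k+1}$. This is possible because, in two dimensions, all correlations in $[-r_k,r_k]$ occur. Given $Y^k$, the new output carries $I_{12}(\rho)$ nats about $(\theta_1,\theta_2)$ and $R_1$ nats about $\theta_1$ given $\theta_2$. It therefore carries $R_2$ nats about $\theta_2$. It also carries $\C_0(Q_2/x_k)$ nats about $\theta_2$ given $\theta_1$. By the chain rule, $I(\theta_1;\theta_2|Y^k)$ increases by $\C_0(Q_2/x_k)-R_2$, that is,
\[
x_{k+1}=e^{-2R_2}(x_k+Q_2).
\]
Since $e^{2R_2}\le1+Q_2(1-\rho^2)$, this recursion preserves $x_k\ge1/(1-\rho^2)$, so the construction continues. The recursion is a uniform contraction, so $x_k\le c$. Consequently $\mathcal E_i\le mQ_i+c$, and
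\[
I(\theta_2;Y^m)\ge mR_2-c,\qquad I(\theta_1;Y^m)=I(\theta_1;Y^m|\theta_2)-\tfrac12\log x_m\ge mR_1-c .
\]

The other corner is symmetric. Every point of $\mathcal O$ is dominated by a convex combination of two such corners. Run the two schemes one after the other, with independent sources and in the corresponding proportions. This gives a linear scheme with $\nu=6$ that loses at most $c$ nats for each user. Apply Lemma~\ref{lemConvert} with $m=N-c_5$, as in Section~\ref{secBudget}. The constraints hold for every message pair, so either message set may be reduced. Every point of $N\mathcal O(Q_1,Q_2)$ is therefore within distance $c$ of $\mathcal S(n,\varepsilon)$. \hfill$\blacksquare$

\subsection{Difficulties in Going Beyond a Constant Factor}
We do not identify the $O(1)$ term in \eqref{general}, and we have not optimized the constants. Both the start of the transmission and the first correction rounds contribute at this order, and our bounds are not sharp there. Since $\log^*n\le4$ at any realistic blocklength, the practical content of \eqref{awgn} is that no term of order $\sqrt n$ or $\log n$ is present, with either sign. Our arguments also use a finite-dimensional, exponentially stable state. They do not cover spectra that are not rational or that vanish on the unit circle.

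\end{document}
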